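\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Total}{\mathit{Total}}
\newcommand{\sql}{\sqsubseteq}

\title{Co-continuous Valuations by Counting Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two questions about a continuous dcpo with a countable basis, both answered affirmatively in Bukatin's thesis \emph{Mathematics of Domains}.

\textbf{A.} Do its Scott open sets carry a strictly monotone valuation that is both continuous and co-continuous? We give a short proof that they do. The size of a set is defined as the limiting proportion of segments, from certain finite lists, that fit inside it. The only estimate needed is that an upper set cuts at most $n$ of the $2^n-1$ segments on the $n$th list.

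\textbf{B.} Is its Scott topology given by a Scott continuous relaxed metric built from positive and negative information? The same count gives such a metric directly.
\end{abstract}

\section{Overview of Results}

The subject of this paper is the central existence theorem of Bukatin's thesis \cite[Theorem 9.3.1]{Thesis}: every continuous dcpo with a countable basis has a CC-valuation. Section~\ref{sec:construct} proves it in full generality. The proof takes from the literature only the two textbook facts about $\ll$ stated in Section~\ref{sec:defs}. Section~\ref{sec:metrics}, which the proof does not need, derives the existence theorems for distances that are the goal of Chapters 10--12 of the thesis.

\subsection{Related Work}

CC-valuations were introduced by Bukatin and Shorina \cite{BS98}, who first constructed them on continuous Scott domains. The general case is due to Keimel \cite{Keimel}, who used Raney's work on completely distributive lattices \cite{Raney}. The thesis simplifies both arguments. It places weights on compact elements and on \emph{sticks}, which are $\ll$-chains indexed by real numbers. It also reports a dual proof by Flagg and Keimel, and Keimel's observation that one can treat all basic pairs $k\ll k'$ alike. Our account of these contributions follows \cite[Chapter 9]{Thesis}.

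The shortest earlier proof known to us is that of the thesis combined with Keimel's observation. It has three stages.
\begin{enumerate}
\item Build a densely indexed infinite chain between the members of each basic pair.
\item Show that the place where an open set enters such a chain defines a complete lattice homomorphism into $[0,1]$. This is a case of Raney's result.
\item Form an infinite weighted sum of these homomorphisms, and estimate its tails to get continuity and co-continuity.
\end{enumerate}

\subsection{What Is Simplified}

We count \emph{segments contained in a set}, where the earlier proofs weigh points lying in it. A border $B\setminus\Int(B)$ contains no segment, so it has size zero by definition. Continuity and co-continuity then follow from a single statement about directed unions, and that statement holds because two suprema commute. What is left to prove is additivity, which is a finite count. The proof involves no infinite chain, lattice homomorphism or infinite series, and compact elements need no separate treatment.

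Several ingredients are borrowed. Repeated interpolation goes back to Urysohn's lemma and is also how sticks are built. The use of all basic pairs is Keimel's. Measuring a set from inside by small cells is the idea of the Peano--Jordan inner content, and Lemma~\ref{lem:split} has the form of Carath\'eodory's criterion. The valuation we reach is of the same kind as the earlier ones (Section~\ref{sec:examples}). The contribution is the proof.

\section{Main Definitions}\label{sec:defs}

\subsection{Domains}

Throughout, $(A,\sql)$ is a non-empty continuous dcpo with a countable basis $K$, and $\ll$ is its way-below relation. Directed and filtered families are non-empty. A least element is allowed but not required. The word \emph{open} and the interior $\Int$ refer to the Scott topology. We use two standard facts \cite[Sections 2.2 and 2.3]{AJ}.
\begin{itemize}
\item[(F1)] Each set $\{y\mid a\ll y\}$ is open. If $U$ is open and $x\in U$, then $a\ll x$ for some $a\in U$.
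\item[(F2)] If $a\ll b$, then $a\ll c\ll b$ for some $c\in K$.
\end{itemize}

A set is \emph{upper} if it is upwardly closed. A set $S$ is \emph{convex} if $x\sql z\sql y$ and $x,y\in S$ imply $z\in S$. Open sets are upper. Upper sets, their complements, and intersections of such sets are convex.

\subsection{CC-valuations}

\begin{definition}[\cite{BS98}]
A monotone map $\mu$ from the open sets to $[0,1]$ is a \emph{CC-valuation} if it has the following properties.
\begin{enumerate}
\item It is a \emph{normalized valuation}: $\mu(\emptyset)=0$, $\mu(A)=1$, and $\mu(U)+\mu(V)=\mu(U\cup V)+\mu(U\cap V)$.
\item It is \emph{strongly non-degenerate}: $U\subsetneq V$ implies $\mu(U)<\mu(V)$.
\item It is \emph{continuous}: $\mu(\bigcup_i U_i)=\sup_i\mu(U_i)$ for directed families.
\item It is \emph{co-continuous}: $\mu(\Int(\bigcap_i U_i))=\inf_i\mu(U_i)$ for filtered families.
\end{enumerate}
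\end{definition}

\section{Constructing CC-valuations}\label{sec:construct}

We keep a finite list of segments. At each step we halve all of them and add one new segment. The length of the list doubles, while the number of entries that straddle the edge of a given upper set grows by at most one. In the limit these entries are negligible, and this gives the theorem.

\begin{theorem}\label{thm:main}
Every continuous dcpo with a countable basis has a CC-valuation on its Scott open sets.
\end{theorem}

\subsection{Segments and Their Count}

A \emph{segment} is a set $[a,b]=\{z\mid a\sql z\sql b\}$ with $a\ll b$. Segments exist by (F1). Applying (F2) twice, we see that every segment contains one with both ends in $K$. Enumerate the segments with both ends in $K$ as $\sigma_1,\sigma_2,\ldots$, allowing repetitions.

Let $L_0$ be the empty list. To form $L_n$ from $L_{n-1}$, replace each entry $[a,b]$ by two \emph{halves} $[a,c]$ and $[c,b]$, where $a\ll c\ll b$, and then append $\sigma_n$. Entries are counted with multiplicity, so $L_n$ has $2^n-1$ of them. For every $S\subseteq A$ put
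\[
\mu_n(S)=\frac{\text{number of entries of $L_n$ contained in $S$}}{2^n},
\qquad
\mu(S)=\sup_n\mu_n(S).
\]
If an entry lies in $S$, so do both its halves. Hence $\mu_n(S)$ is non-decreasing in $n$ and converges to $\mu(S)$. Clearly $\mu$ is monotone, $\mu(\emptyset)=0$ and $\mu(A)=1$.

\begin{lemma}[Splitting Lemma]\label{lem:split}
If $U$ is an upper set, then $\mu(S)=\mu(S\cap U)+\mu(S\setminus U)$ for every $S\subseteq A$.
\end{lemma}

\begin{proof}
Call $[a,b]$ \emph{cut} if $a\notin U$ and $b\in U$. An uncut segment lies inside $U$ or inside $A\setminus U$, and its halves are uncut. A cut segment has exactly one cut half, namely $[a,c]$ if $c\in U$ and $[c,b]$ otherwise. So only the appended entry can raise the number of cut entries, and $L_n$ has at most $n$ of them. Therefore
\[
0\le\mu_n(S)-\mu_n(S\cap U)-\mu_n(S\setminus U)\le n2^{-n}.
\]
Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:pos}
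$\mu(S)>0$ if and only if $S$ contains a segment.
\end{lemma}

\begin{proof}
If $S$ contains a segment, it contains some $\sigma_n$, so $\mu(S)\ge 2^{-n}$. Otherwise every $\mu_n(S)$ is zero.
\end{proof}

\begin{lemma}\label{lem:dir}
If $(S_i)$ is a directed family of convex sets, then $\mu(\bigcup_i S_i)=\sup_i\mu(S_i)$.
\end{lemma}

\begin{proof}
Fix $n$. The entries of $L_n$ contained in $\bigcup_i S_i$ have finitely many ends. One $S_i$ contains all these ends, and by convexity it contains the entries too. Thus $\mu_n(\bigcup_i S_i)=\sup_i\mu_n(S_i)$. Take the supremum over $n$ and exchange the two suprema.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We check the four properties for the restriction of $\mu$ to open sets.

\emph{Valuation.} By the Splitting Lemma,
\[
\mu(U\cup V)-\mu(U)=\mu(V\setminus U)=\mu(V)-\mu(U\cap V).
\]

\emph{Strong non-degeneracy.} Let $U\subsetneq V$ and $x\in V\setminus U$. By (F1) there is $a\in V$ with $a\ll x$. As $U$ and $V$ are upper, $[a,x]\subseteq V\setminus U$. So $\mu(V)-\mu(U)=\mu(V\setminus U)>0$ by Lemma~\ref{lem:pos}.

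\emph{Continuity.} This is a case of Lemma~\ref{lem:dir}.

\emph{Co-continuity.} Let $(U_i)$ be filtered, and let $B=\bigcap_i U_i$, which is an upper set. If $a\in B$ and $a\ll b$, then $b\in\Int(B)$ by (F1). So $B\setminus\Int(B)$ contains no segment and has size zero. Splitting, and applying Lemma~\ref{lem:dir} to the complements of the $U_i$, we get
\[
\mu(\Int(B))=\mu(B)=1-\mu(A\setminus B)=1-\sup_i\mu(A\setminus U_i)=\inf_i\mu(U_i).
\]
This completes the proof. \qed

\subsection{Examples}\label{sec:examples}

A singleton $\{x\}$ is a segment exactly when $x\ll x$. So the points of positive size are precisely the compact ones, although the construction never mentions compactness.

In the unit interval with its usual order, a set has positive size exactly when it contains $0$ or a non-degenerate interval. The extra weight at the bottom, which is added by hand in \cite[Section 9.2.2]{Thesis}, thus appears automatically.

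In general, the descendants of $\sigma_j$ in $L_n$ form a chain with $2^{n-j}$ links. As $n$ grows they trace out a stick (or an atom, or a mixture of the two) of total weight $2^{-j}$. This is how $\mu$ relates to the earlier valuations.

\section{Partial and Relaxed Metrics via Segments}\label{sec:metrics}

Since $\mu$ is defined on all subsets of $A$, it can be applied at once to sets of information about elements. There is no need to extend it to a ring of sets or to verify the axioms of a $\mu\mathit{Info}$-structure. The notions, distance formulas and conclusions of this section come from Bukatin and Scott \cite{BSc97} and from Bukatin and Shorina \cite{BS98,BS99}, as presented in \cite[Chapters 10--12]{Thesis}. See Smyth \cite{Smyth} for later work on partial metrics and maximal points. We treat only the $\mu$ built above, whereas the thesis starts from an arbitrary CC-valuation.

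\subsection{Distances and Their Topology}

Following Matthews \cite{Matthews}, in the ordered form used in the thesis, a \emph{partial metric} is a symmetric map $u:A\times A\to[0,\infty)$ such that
\begin{itemize}
\item $u(x,z)+u(y,y)\le u(x,y)+u(y,z)$;
\item $u(x,x)\le u(x,y)$, with equality if and only if $x\sql y$.
\end{itemize}
A \emph{relaxed metric} is a symmetric interval-valued map $\rho=[l,u]$, with $0\le l\le u$, whose upper part $u$ obeys the triangle inequality. Intervals are ordered by reverse inclusion. Thus $\rho$ is Scott continuous when $l$ and $-u$ preserve directed suprema. A set is \emph{relaxed metric open} if with each of its points $x$ it contains a ball $\{y\mid u(x,y)<\epsilon\}$ of some radius $\epsilon>u(x,x)$.

Let $\Total(A)$ be the set of maximal elements. The Lawson topology is generated by the open sets together with the sets $\{y\mid w\not\sql y\}$. The \emph{Lawson condition} \cite{Lawson} asks that it agree with the Scott topology on $\Total(A)$.

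\subsection{Positive and Negative Information}

Write $x\mathrel{\#}z$ if $x$ and $z$ have disjoint open neighborhoods. Put
\[
P_x=\{z\mid z\ll x\},\qquad N_x=\{z\mid x\mathrel{\#}z\}.
\]
The set $P_x$ is downwardly closed and $N_x$ is open. They are disjoint, since any neighborhood of a point below $x$ contains $x$. Define
\begin{align*}
u(x,y)&=1-\mu(P_x\cap P_y)-\mu(N_x\cap N_y),\\
l(x,y)&=\mu(P_x\cap N_y)+\mu(N_x\cap P_y).
\end{align*}
In the thesis, $N_x$ is written $\Int(J_x)$, and $C_x=\{z\mid z\sql x\}$ stands in place of $P_x$. The latter makes no difference, by the Splitting Lemma, because $C_x\setminus P_x$ contains no segment.

\begin{theorem}\label{thm:metric}
Let $A$ be a continuous dcpo with a countable basis.
\begin{enumerate}
\item The map $u$ is a partial metric, $\rho=[l,u]$ is a Scott continuous relaxed metric, and the relaxed metric open sets are exactly the Scott open sets.
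\item $l(x,y)>0$ if and only if $x\mathrel{\#}y$.
\item If $A$ is bounded complete or satisfies the Lawson condition, then $l=u$ on $\Total(A)$. There this function is a metric, and it induces the relative Scott topology.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:metric}}

\emph{Part 1.} Symmetry is clear. The four sets measured in $u$ and $l$ are pairwise disjoint. No entry is counted in two of them, so $0\le l\le u$.

For fixed $z$, the sets $\{x\mid z\in P_x\}$ and $\{x\mid z\in N_x\}=N_z$ are open. Hence each of the four sets grows with $(x,y)$ and turns directed suprema in $A\times A$ into directed unions. These sets are convex, so $\rho$ is Scott continuous by Lemma~\ref{lem:dir}.

For arbitrary sets $X,Y,Z$ we have
\[
\mu(X\cap Y)+\mu(Y\cap Z)\le\mu(Y)+\mu(X\cap Z).
\]
Indeed, an entry counted on the left lies in $Y$, and an entry counted there twice also lies in $X\cap Z$. Adding the instances for $P_x,P_y,P_z$ and for $N_x,N_y,N_z$ gives $u(x,z)+u(y,y)\le u(x,y)+u(y,z)$. Since $u\ge0$, the ordinary triangle inequality follows.

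Splitting along $A\setminus P_y$ and along $N_y$ gives
\begin{equation}\label{eq:diff}
u(x,y)-u(x,x)=\mu(P_x\setminus P_y)+\mu(N_x\setminus N_y).
\end{equation}
This is non-negative, and it vanishes when $x\sql y$. Now let $U$ be open and $x\in U$. By (F1) and (F2) there are $a\ll b\ll x$ with $a\in U$. Then $[a,b]\subseteq P_x\cap U$, so
\begin{equation}\label{eq:delta}
\delta:=\mu(P_x\cap U)>0.
\end{equation}
If $y\notin U$, then $P_x\cap U\subseteq P_x\setminus P_y$, and (\ref{eq:diff}) gives $u(x,y)\ge u(x,x)+\delta$. Therefore $U$ is relaxed metric open. When $x\not\sql y$, the choice $U=\{z\mid z\not\sql y\}$ shows that $u(x,y)>u(x,x)$. So $u$ is a partial metric.

Conversely, balls are open because $\rho$ is Scott continuous, and a ball of radius greater than $u(x,x)$ contains its center $x$. Hence every relaxed metric open set is open.

\emph{Part 2.} If $x\mathrel{\#}y$, apply (\ref{eq:delta}) with $U=N_y$. If $l(x,y)>0$, then by symmetry we may assume that $P_x$ meets $N_y$. As $N_y$ is upper, $x\in N_y$.

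\emph{Part 3.} Let $x$ be maximal. We first show that every $z$ satisfies $z\sql x$ or $x\mathrel{\#}z$.

Suppose that $A$ is bounded complete and that $x\mathrel{\#}z$ fails. By (F1), any basic $v\ll x$ and $w\ll z$ have a common upper bound. The joins $v\sqcup w$ form a directed set, whose supremum lies above $x$ and $z$. By maximality of $x$ we get $z\sql x$.

Suppose instead that the Lawson condition holds and that $z\not\sql x$. By (F1) there is $w\ll z$ with $w\not\sql x$. The Lawson condition gives an open $V\ni x$ in which no maximal element lies above $w$. Every element is below a maximal one by Zorn's lemma, so no element of $V$ at all lies above $w$. Thus $V$ and $\{y\mid w\ll y\}$ separate $x$ from $z$.

It follows that $A\setminus(P_x\cup N_x)$ is contained in $C_x\setminus P_x$ and has size zero. Splitting twice, we obtain
\[
\mu(S)=\mu(S\cap P_x)+\mu(S\cap N_x)\qquad\text{for all }S\subseteq A.
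\]
Let $y$ be maximal too. Use this identity for $y$ with $S=A$, and then for $x$ with $S=P_y$ and $S=N_y$. The four terms of $u$ and $l$ sum to $1$, which says that $l(x,y)=u(x,y)$. In particular $u(x,x)=l(x,x)=0$. By Part~1, $u$ is then a metric on $\Total(A)$, its balls are relatively open, and every relatively open set contains a ball of positive radius about each of its points. \qed

\begin{remark}
The proof of Part~1 also covers the weighted distance of \cite[Section 10.6]{Thesis} on a continuous Scott domain. Replace $\mu$ by $W(S)=\sum_{k\in S\cap K}w(k)$, where the weights sum to $1$ and are positive except at $\bot$, and count basic elements in place of entries. Inequality (\ref{eq:delta}) is needed only for $U\ne A$, and it holds because $b$ can be taken basic. By the argument with joins above, $N_x$ is then the set of elements having no common upper bound with $x$.
\end{remark}

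\section{Open Problems}

Like the earlier valuations, $\mu$ depends on an enumeration and on a choice of interpolants. The problem raised in \cite[Section 9.4]{Thesis}, of finding canonical valuations on function spaces and reflexive domains, is therefore not addressed here. One concrete version is to build suitable lists of segments for a function space directly from lists for its source and target.

\end{document}
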